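# Approximation by shift-invariant spaces on bounded domains and generalized Strang–Fix conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shift-invariant spaces with finite-dimensional restrictions to the unit cube are considered, with no assumption of stability, compatibility or nonzero mean. For every such space, every dilation matrix and all $1\le p\le\infty$, we find the exact order of best $L_p$-approximation of smooth functions on a bounded domain, and we construct a quasi-projection operator that attains it. The answer is expressed through two Gram determinants. For isotropic dilations, the order is an integer independent of $p$, characterized by generalized Strang–Fix conditions on one compactly supported function. For $p=2$, the exact order is obtained on every Sobolev class. For finitely generated spaces, we also find the asymptotics of the error for each individual smooth function.

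## 1. Introduction

A dilation matrix $M$ and a pair of functions $\varphi,\widetilde\varphi$ give rise to the quasi-projection operator
$$
Q_j(f,\varphi,\widetilde\varphi)=|\det M|^j\sum_{k\in\mathbb Z^d}\langle f,\widetilde\varphi(M^j\cdot-k)\rangle\,\varphi(M^j\cdot-k),
$$
whose values lie in a dilate of the shift-invariant space generated by $\varphi$. Kolomoitsev and Skopina [15] estimated its $L_p$-error for all $1\le p\le\infty$, assuming that $\varphi$ satisfies the Strang–Fix conditions and is compatible with $\widetilde\varphi$ (see Theorem A below, and [16] for recent results in Sobolev norms). Behind such estimates stands a question going back to Strang and Fix [19]: what approximation order does a given shift-invariant space provide, and which operator attains it? In the classical formulation (see [3]), the approximated function is smooth, and the error is measured on $\mathbb R^d$ or on a bounded domain.

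For one compactly supported generator with nonzero mean, the Strang–Fix conditions answer this question [19, 17, 14]. For several generators, answers are known if $d=1$ [12], if the generators satisfy an independence condition [13], or if the approximants are controlled [7]. The general case is harder: the $C^1$ cubics on the three-direction mesh contain a local partition of every cubic polynomial, but their order is only three [6]. De Boor, DeVore and Ron [4, 5] solved the general problem in $L_2(\mathbb R^d)$ (see Theorem B, and [9] for Sobolev norms). Their method uses orthogonality on the whole space. To our knowledge, no criterion valid for arbitrary compactly supported generators was known on bounded domains of dimension $d\ge2$, for any $p$.

In this paper we solve the problem on bounded domains for all $p$, all dilation matrices and all locally finite-dimensional spaces. This class contains the splines of any degree and smoothness on any periodic mesh. In the isotropic case, the answer is as follows.

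*A space has order $m\ge1$ if and only if its local closure contains a compactly supported $\psi$ such that $\widehat\psi$ vanishes at every nonzero lattice point to an order exceeding its order at the origin by at least $m$.*

The order at the origin may be positive. The resulting approximation order can be arbitrarily large when Theorem B gives none at all. As an application, we show that smoothness of refinable functions implies approximation order on bounded domains with no side conditions (cf. [18]).

Three of our tools come from earlier work. The Gramian description of the error and the reduction to one function are due to [4, 5]. Replacing a symbol by its maximum over a ball, and dividing by it along complex circles, are taken from the theory of fundamental solutions [10, Sections 7.3 and 10.2]. Bounding the order by compactly supported annihilators goes back to [6, 8].

Sections 2 and 3 fix the notation and definitions, and Section 4 collects the lemmas. Two-sided estimates are proved in Subsections 5.1 and 5.2, the Strang–Fix criterion in Subsection 5.3, and the results on individual functions in Subsection 5.4.

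## 2. Notation

We identify $\mathbb T^d$ with $[0,1)^d$. The closed unit ball of $\mathbb R^d$ is denoted by $B$, and $G$ is a nonempty bounded open set. We put
$$
(x,\zeta)=\sum_j x_j\zeta_j,\qquad e_\zeta(x)=e^{2\pi i(x,\zeta)}\quad(\zeta\in\mathbb C^d),\qquad \widehat f(\zeta)=\int f e_{-\zeta}.
$$
For an analytic function $F$, $\operatorname{ord}F$ is the order of its zero at the origin. Besides the Sobolev spaces $W_p^\ell$ and $W_2^s$ on $\mathbb R^d$, we use the Wiener spaces $\mathcal W^s$ with the norm $\int(1+|\xi|)^s|\widehat f(\xi)|\,d\xi$.

For a real matrix $A$, $\|A\|$ is the operator norm and $A^*$ is the transpose. A dilation matrix is a real matrix whose eigenvalues all exceed one in modulus. It is isotropic if it is similar to a multiple of an orthogonal matrix. For $\gamma\ge1$, set
$$
\mathfrak A_\gamma=\{A:\ \det A\ne0,\ \|A^{-1}\|\le\|A\|^{-\gamma}\}.
$$
This class contains $hI$ for $0<h\le1$. If $M$ is a dilation matrix, then $M^{-j}\in\mathfrak A_\gamma$ for some $\gamma$ and all large $j$.

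For a space of functions $S$, let
$$
S_A=\{u(A^{-1}\cdot):u\in S\},\qquad S_h=S_{hI},\qquad E(f,S_A)_{L_p(G)}=\inf_{u\in S_A}\|f-u\|_{L_p(G)}.
$$
If $t$ is a finitely supported sequence on $\mathbb Z^d$, then $t*u=\sum_kt_ku(\cdot-k)$. For a bounded compactly supported $u$, we introduce the periodic function
$$
z_u(\zeta)=\sum_{k\in\mathbb Z^d}(e_{-\zeta}u)(\cdot+k)\in L_\infty(\mathbb T^d).
$$
Its Fourier coefficients are $\widehat u(\zeta+l)$, $l\in\mathbb Z^d$, and $e_\zeta z_u(\zeta)=\sum_ke_\zeta(k)u(\cdot-k)$.

The positive constants $c,C$, and those implied by $\asymp$, never depend on the matrix $A$, the step $h$ or the frequency $\xi$.

## 3. Preliminary information and main definitions

**Definition 1.** A function $\varphi$ satisfies the *Strang–Fix conditions* of order $s$ if $\widehat\varphi$ has a zero of order at least $s$ at each point of $\mathbb Z^d\setminus\{0\}$.

The following is a special case of the results of [15, Subsection 5.2].

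**Theorem A.** *Let $1\le p<\infty$, and let $\varphi,\widetilde\varphi$ be bounded and compactly supported. Suppose that*

1. *$\varphi$ satisfies the Strang–Fix conditions of order $s$;*
2. *$1-\widehat\varphi\,\overline{\widehat{\widetilde\varphi}}$ has a zero of order at least $s$ at the origin;*
3. *for a smooth cutoff $\eta$ at the origin and $|\beta|=s$, the $L_p$-multiplier norms of $\eta\,\partial^\beta\widehat\varphi(\cdot+l)$ are summable over $l\ne0$.*

*Then $\|f-Q_j(f,\varphi,\widetilde\varphi)\|_p\le C\,\Omega_s(f,M^{-j})_p$ for $f\in L_p$, where $\Omega_s$ is the anisotropic modulus of smoothness.*

Condition 2 forces $\widehat\varphi(0)\ne0$. The spaces we consider need not contain any compactly supported function with nonzero mean.

**Definition 2.** A linear space $S$ of locally bounded functions on $\mathbb R^d$ is called *local* if it is invariant under integer shifts and $V:=S|_{\mathbb T^d}$ is finite-dimensional. Its *local closure* consists of the functions that agree on each bounded set with some element of $S$.

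Passing to the local closure changes neither $V$ nor $E(f,S_A)_{L_p(G)}$. From now on, $S$ is a local space that coincides with its local closure.

For a finite set $\Phi$ of bounded compactly supported functions, $S(\Phi)$ denotes the local closure of the span of their integer shifts. It contains every series in these shifts.

**Definition 3.** Fix a finite set $\Phi\subset S$ of compactly supported functions and a finitely supported sequence $t\ne0$ such that $t*S\subset S(\Phi)$. Set $\tau(\zeta)=\sum_k\overline{t_k}\,e_\zeta(k)$. Let $\varphi_1,\dots,\varphi_n$ be a maximal subset of $\Phi$ for which
$$
D(\xi):=\det\Big(\sum_{l\in\mathbb Z^d}\widehat\varphi_i(\xi+l)\overline{\widehat\varphi_j(\xi+l)}\Big)_{i,j=1}^n
$$
is not identically zero. Let $D_0(\xi)$ be the same determinant with the term $l=0$ omitted. If $n=0$, then $D=D_0=1$.

By Lemma 5, such $\Phi$ and $t$ always exist. For $S=S(\Phi)$, one can take $\Phi$ itself and $\tau=1$. The criterion of [4, 5] can now be stated as follows.

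**Theorem B.** *Let $\mathcal S$ be the closed span in $L_2(\mathbb R^d)$ of the integer shifts of $\Phi$, and let $s>0$. The estimate $\operatorname{dist}_{L_2(\mathbb R^d)}(f,\mathcal S_h)\le Ch^s\|f\|_{W_2^s}$ holds for all $f\in W_2^s$ and $0<h\le1$ if and only if $D_0(\xi)\le C'|\xi|^{2s}D(\xi)$ near the origin.*

On a bounded domain, frequencies at distance $O(1)$ cannot be told apart. We therefore compare the maxima of the two determinants rather than their values.

**Definition 4.** For a function $F$ with values in a normed space, put
$$
[F]=[F]_{A,\xi}=\max_{\eta\in B}\|F(A^*(\xi+\eta))\|.
$$
Define
$$
\Lambda_A(\xi)=\Big(\frac{[D_0]_{A,\xi}}{[D]_{A,\xi}}\Big)^{1/2},\qquad
\varepsilon_A(s)=\sup_{\xi\in\mathbb R^d}\frac{\Lambda_A(\xi)}{(1+|\xi|)^s},\qquad
\kappa=\frac{\operatorname{ord}D_0-\operatorname{ord}D}{2}.
$$

By Lemma 7, $D$ and $D_0$ are nonzero analytic functions with $0\le D_0\le D$. Their orders are even, so $\kappa$ is a nonnegative integer.

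We will use three classical facts.

**(I)** (Łojasiewicz; see [2, Section 6].) If $\zeta_0$ is an isolated zero of a real-analytic function $F$, then $|F(\zeta)|\ge c|\zeta-\zeta_0|^L$ near $\zeta_0$ for some $L$.

**(II)** (Ehrenpreis, Malgrange; see [11, Section 7.6].) Let $P$ be a polynomial matrix, $U$ an open convex set, and $F$ a smooth vector function on $U$. The system $P(\partial)w=F$ has a smooth solution on $U$ if $Y(\partial)F=0$ for every polynomial row $Y$ with $YP=0$.

**(III)** (See [1, Chapter 10].) Let $h$ be an element of a Noetherian ring $\mathcal R$. The $h$-adic completion of $\mathcal R$ is flat over $\mathcal R$. For each submodule $\mathcal M\subset\mathcal R^q$ there is $\nu$ such that $\mathcal M\cap h^{\nu+L}\mathcal R^q\subset h^L\mathcal M$ for all $L\ge0$ (the Artin–Rees lemma).

## 4. Auxiliary results

**Lemma 5.** *There exist $\Phi$ and $t$ as in Definition 3.*

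**Proof.** Identify $u\in S$ with the sequence $a(k)=u(\cdot+k)|_{\mathbb T^d}\in V\cong\mathbb C^q$. The finitely supported functionals annihilating $S$ form a module over the Laurent polynomials. This ring is Noetherian, so the module is generated by the rows of a finite matrix $K$. Finite-dimensional duality on finite sets of cells shows that $S=\{a:K*a=0\}$.

Over the field of rational functions, take a projection onto $\ker K$. The complementary projection vanishes on $\ker K$, so it factors through $K$. Clearing denominators, we obtain Laurent polynomial matrices $P,H$ and a Laurent polynomial $t\ne0$ with
$$
tI=P+HK,\qquad KP=0.
$$
The columns of $P$ represent compactly supported elements of $S$, which we take as $\Phi$. If $K*a=0$, then $t*a=P*a$, and this sequence represents an element of $S(\Phi)$. $\Diamond$

**Lemma 6.** *For all $\zeta\in\mathbb R^d$ and $v\in V$,*
$$
\|e_\zeta-v\|_{L_\infty(\mathbb T^d)}\le C\|e_\zeta-v\|_{L_2(\mathbb T^d)}.
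$$
*Moreover, $\operatorname{dist}_{L_2(\mathbb T^d)}(e_\zeta,V)\to1$ as $|\zeta|\to\infty$.*

**Proof.** Let $F(\zeta)$ be the component of $e_\zeta$ orthogonal to $V$. This is a bounded analytic function of $\zeta\in\mathbb R^d$ with values in $L_\infty(\mathbb T^d)$. By the Riemann–Lebesgue lemma, $\|F(\zeta)\|_2\to1$.

Since all norms on $V$ are equivalent, it remains to show that $\|F(\zeta)\|_\infty\le C\|F(\zeta)\|_2$. Exponentials are linearly independent, so $F$ has finitely many zeros, and only their neighborhoods matter.

Near a zero $\zeta_0$, fact (I) gives $\|F(\zeta)\|_2\ge c|\zeta-\zeta_0|^L$ for some integer $L$. The Taylor polynomial of $F$ of degree $L$ at $\zeta_0$ takes values in a fixed finite-dimensional subspace of $L_\infty$, on which the two norms are equivalent. The remainder is $O(|\zeta-\zeta_0|^{L+1})$ in both norms. $\Diamond$

Write $z_i=z_{\varphi_i}$. For real $\zeta$ with $D(\zeta)\ne0$, let $P_\zeta$ be the orthogonal projection of $L_2(\mathbb T^d)$ onto the span of the $z_i(\zeta)$. Define $r$ and $c_i$ by
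$$
r(\zeta)=D(\zeta)(1-P_\zeta1)=D(\zeta)-\sum_{i=1}^nc_i(\zeta)z_i(\zeta).\tag{1}
$$
We write $r(\zeta,y)$ for the value of this periodic function at $y$.

**Lemma 7.** *(a) Each of $D$, $D_0$, $c_i$ and $r(\cdot,y)$ has the form $\int e_\zeta(v)\,d\mu(v)$, where the supports and total variations of the measures $\mu$ are bounded uniformly in $y$. Thus these functions are entire and, with each of their derivatives, bounded on $|\operatorname{Im}\zeta|\le1$. Identity (1) holds on $\mathbb C^d$.*

*(b) For $\zeta\in\mathbb R^d$ and $\varphi\in\Phi$,*
$$
\langle r,z_\varphi\rangle=0,\qquad\langle r,1\rangle=D_0,\qquad\|r\|_2^2=DD_0,\qquad\|r\|_\infty\le C(DD_0)^{1/2}.
$$

*(c) We have $0\le D_0\le D$ on $\mathbb R^d$, and there is $R>1$ such that $D_0(\zeta)\ge D(\zeta)/2$ for $|\zeta|\ge R-1$.*

**Proof.** The inner products $\langle z_i,z_j\rangle$ are trigonometric polynomials, and $\langle1,z_j\rangle=\overline{\widehat\varphi_j}$. These functions, and $z_i(\zeta)(y)$ for fixed $y$, have the form stated in (a). By Cramer's rule, $D$, $D_0$, $c_i$ and $r$ are polynomials in them and in the $\widehat\varphi_j$. This proves (a).

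By continuity, it suffices to prove (b) and (c) where $D\ne0$. Computing the Gram determinant of $1,z_1,\dots,z_n$ in two ways gives
$$
D_0=D\,\|1-P_\zeta1\|_2^2.
$$
This yields the second and third identities in (b), and the inequality $0\le D_0\le D$. By maximality, $z_\varphi(\zeta)$ lies in the span of the $z_i(\zeta)$, which gives the first identity. Finally, $e_\zeta P_\zeta1\in V$, so the remaining claims follow from Lemma 6. $\Diamond$

In what follows, $r$ is regarded as an $L_\infty(\mathbb T^d)$-valued function. By Lemma 7,
$$
[r]\le C([D][D_0])^{1/2}.\tag{2}
$$

**Lemma 8.** *Let $\gamma\ge1$. There are $N\in\mathbb N$, $h_0>0$ and a finite subset $\Theta$ of the closed unit ball of $\mathbb C^d$ with the following properties. Let $A\in\mathfrak A_\gamma$, $h=\|A\|\le h_0$ and $\xi\in\mathbb R^d$. Let $F$ be one of $D,D_0,\tau,r$, and let $T$ be the Taylor polynomial of degree $N-1$ at zero of $\eta\mapsto F(A^*(\xi+\eta))$.*

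*(a) We have $[F]\ge h^N$. For all $\eta\in\mathbb R^d$, and for all $\eta\in\mathbb C^d$ with $|\eta|\le1$,*
$$
\|F(A^*(\xi+\eta))-T(\eta)\|\le Ch[F]\,|\eta|^N,\tag{3}
$$
$$
\|F(A^*(\xi+\eta))\|\le C[F](1+|\eta|)^N.\tag{4}
$$

*(b) $[\tau D_0]\ge c[\tau][D_0]$.*

*(c) There is $\theta\in\Theta$ such that $|D(A^*(\xi+w\theta))|\ge c[D]$ for all $w\in\mathbb C$ with $|w|=1$.*

**Proof.** We claim that, for some $\nu$, all $\zeta_0\in\mathbb R^d$ and all small $\delta>0$,
$$
\max_{\zeta\in\zeta_0+\delta B}\|F(\zeta)\|\ge c\delta^\nu.
$$
On a compact set, a nonzero analytic function satisfies $\sum_{|\alpha|\le\nu}|\partial^\alpha F|\ge c$ for some $\nu$. Taylor's formula then gives the claim for $\zeta_0$ in that set. This settles the periodic functions $D$ and $\tau$. For $D_0$ and $|\zeta_0|\ge R$, use $D_0\ge D/2$. For $r$, use $\|r\|_\infty\ge D_0$.

Since $A^*B\supset h^\gamma B$, we obtain $[F]\ge ch^{\gamma\nu}$. Take $N\ge\gamma\nu+1$. By Lemma 7(a), the Taylor remainder is at most $Ch^N|\eta|^N$. This proves (3) and, for small $h$, the bound $[F]\ge h^N$. It follows that $\max_B\|T\|\asymp[F]$, which implies (4).

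For polynomials of bounded degree, compactness gives $\max_B|T_1T_2|\ge c\max_B|T_1|\max_B|T_2|$. Together with (3), this proves (b).

For each polynomial $T\ne0$, there is $\theta$ with $|\theta|\le1$ such that $T(w\theta)\ne0$ for all $|w|=1$. Indeed, take $\theta_0\in B$ with $T(\theta_0)\ne0$, and shrink it so that the circle avoids the finitely many zeros of $w\mapsto T(w\theta_0)$. The polynomials of degree less than $N$ with $\max_B|T|=1$ form a compact set. Hence finitely many $\theta$ suffice, with a uniform lower bound for $|T(w\theta)|$. Now (c) follows from (3). $\Diamond$

## 5. Main results

### 5.1. Main lemma

**Lemma 9.** *(a) Every compactly supported $u\in S$ satisfies, for $\zeta\in\mathbb R^d$,*
$$
\langle r(\zeta),z_u(\zeta)\rangle=0,\qquad D_0(\zeta)|\widehat u(\zeta)|^2\le D(\zeta)\sum_{l\ne0}|\widehat u(\zeta+l)|^2.\tag{5}
$$

*(b) Let $\gamma\ge1$ and $L>0$. If $A\in\mathfrak A_\gamma$, $h=\|A\|$ is small enough, and $\xi'\in\xi+B$, then*
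$$
E(e_{\xi'},S_A)_{L_1(G)}\ge\frac{c\,|\tau D_0|(A^*\xi')-Ch^L}{[\tau]\,([D][D_0])^{1/2}},\tag{6}
$$
*where the brackets are taken at $\xi$. In particular, for each $\xi$ there is $\xi'\in\xi+B$ with $E(e_{\xi'},S_A)_{L_1(G)}\ge c\Lambda_A(\xi)$.*

**Proof.** For $g\in C_c^\infty(\mathbb R^d)$, set
$$
\mu_0(x)=\int_{\mathbb R^d}\widehat g(\eta-\xi)\,e_\eta(x)\,r(A^*\eta,A^{-1}x)\,d\eta,\qquad\mu=\sum_k\overline{t_k}\,\mu_0(\cdot+Ak).
$$
Thus $\mu$ is the same integral with the additional factor $\tau(A^*\eta)$. By Lemma 7(a), $\mu_0(x)$ is the integral of $v\mapsto(ge_\xi)(x+Av)$ against a measure supported in a fixed ball. Hence $\mu_0$ and $\mu$ vanish outside $\operatorname{supp}g+ChB$.

For any bounded compactly supported $v$, periodization gives
$$
\langle\mu_0,v(A^{-1}\cdot)\rangle=|\det A|\int\widehat g(\eta-\xi)\,\langle r(A^*\eta),z_v(A^*\eta)\rangle\,d\eta.\tag{7}
$$
By Lemma 7(b), this vanishes when $v$ is a shift of an element of $\Phi$. Since $t*S\subset S(\Phi)$, we get
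$$
\langle\mu,u(A^{-1}\cdot)\rangle=\langle\mu_0,(t*u)(A^{-1}\cdot)\rangle=0\qquad\text{for all }u\in S.
$$

(a) Take $A=I$ and $\xi=0$. The analogue of (7) for $\mu$ gives $\int\widehat g\,\tau\,\langle r,z_u\rangle=0$ for every $g$, so $\langle r,z_u\rangle\equiv0$. Consequently,
$$
D_0|\widehat u|=|\langle r,\widehat u-z_u\rangle|\le(DD_0)^{1/2}\|z_u-\widehat u\|_2,
$$
and Parseval's identity gives (5).

(b) Choose $g\ge0$ supported in a small ball inside $G$, so that $|\widehat g|\ge c$ on $B$. For small $h$, the function $\mu$ is supported in $G$. By (2) and (4),
$$
\|\mu\|_\infty\le C[\tau]([D][D_0])^{1/2}.
$$
Let $r_l(\zeta)$ be the Fourier coefficients of $r(\zeta)$, so that $r_0=D_0$. Expanding $r$ in its Fourier series, we find
$$
\langle\mu,e_{\xi'}\rangle=\sum_{l\in\mathbb Z^d}\widehat g(\xi'-\xi-A^{*-1}l)\,(\tau r_l)(A^*\xi'-l).
$$
The functions $\tau r_l$ are uniformly bounded, and $|A^{*-1}l|\ge|l|/h$. Therefore the terms with $l\ne0$ contribute $O(h^L)$. On the other hand, for every $u\in S_A$,
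$$
|\langle\mu,e_{\xi'}\rangle|\le\|\mu\|_\infty\|e_{\xi'}-u\|_{L_1(G)}.
$$
This proves (6). For the last assertion, take $L=2N+1$, choose $\xi'$ maximizing $|\tau D_0|(A^*\xi')$, and apply Lemma 8(a) and (b). $\Diamond$

### 5.2. Two-sided estimates for matrix dilations

Fix $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $G$.

**Theorem 10.** *Let $S$ be a local space, $\gamma\ge1$, and let $N$ be as in Lemma 8. For every $A\in\mathfrak A_\gamma$ of sufficiently small norm, there are smooth functions $\widetilde\varphi_{i,A}$ such that the operator*
$$
Q_Af=\sum_{i=1}^n\sum_{k\in\mathbb Z^d}\langle\chi f,\widetilde\varphi_{i,A}(\cdot-Ak)\rangle\,\varphi_i(A^{-1}\cdot-k)
$$
*satisfies*
$$
\sup_{\|f\|_X\le1}E(f,S_A)_{L_p(G)}\asymp\sup_{\|f\|_X\le1}\|f-Q_Af\|_{L_p(G)}\asymp\varepsilon
$$
*in each of the following cases:*

*(a) $1\le p\le\infty$, $X=W_p^\ell$ with $\ell\ge N+d+1$, and $\varepsilon=\Lambda_A(0)$;*

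*(b) $p=2$, $X=W_2^s$ with any $s\ge0$, and $\varepsilon=\varepsilon_A(s)$;*

*(c) $1\le p\le\infty$, $X=\mathcal W^s$ with any $s\ge0$, and $\varepsilon=\varepsilon_A(s)$.*

**Proof.** For the lower bounds, take $f=\chi e_{\xi'}$ with $\xi'$ from Lemma 9(b). In cases (b) and (c), $\|f\|_X\le C(1+|\xi|)^s$, and $\xi$ is arbitrary. In case (a), take $\xi=0$. Since $Q_Af\in S_A$, it remains to construct $Q_A$ and to bound its error from above.

Order the set $\Theta$, and let $\theta(\xi)$ be its first element satisfying Lemma 8(c). This is a measurable function of $\xi$. Put
$$
\omega=\xi+w\theta(\xi),\qquad J=\{\xi\in\mathbb R^d:|A^*\xi|\le R\},
$$
and let $dw$ be the normalized arc length on $|w|=1$. Define
$$
\overline{\widetilde\varphi_{i,A}(-x)}=\int_J\int_{|w|=1}\frac{c_i(A^*\omega)}{D(A^*\omega)}\,e_\omega(x)\,dw\,d\xi.
$$
Let $g=\chi f$. Then
$$
Q_Af(x)=\int_J\int_{|w|=1}\widehat g(\omega)e_\omega(x)\sum_{i=1}^n\frac{c_i(A^*\omega)}{D(A^*\omega)}\,z_i(A^*\omega)(A^{-1}x)\,dw\,d\xi.
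$$
Since $\widehat g$ is entire, the mean value property gives
$$
\widehat g(\xi)e_\xi(x)=\int_{|w|=1}\widehat g(\omega)e_\omega(x)\,dw.
$$
Combining these two formulas with (1), we obtain on $G$
$$
f-Q_Af=\int_{\mathbb R^d\setminus J}\widehat g(\xi)e_\xi\,d\xi+\int_J\int_{|w|=1}\widehat g(\omega)\,e_\omega\,\frac{r(A^*\omega,A^{-1}\cdot)}{D(A^*\omega)}\,dw\,d\xi.\tag{8}
$$
By (2), (4), Lemma 8(c) and Lemma 7(c),
$$
\frac{\|r(A^*\omega)\|_\infty}{|D(A^*\omega)|}\le C\Lambda_A(\xi),\qquad\text{and}\qquad\Lambda_A(\xi)\ge2^{-1/2}\quad\text{for }\xi\notin J.\tag{9}
$$
Note also that $\widehat g(\xi+w\theta)$ is the Fourier transform of $\chi e_{-w\theta}f$ at $\xi$. The functions $\chi e_{-w\theta}$ form a bounded subset of $C_c^\infty$, and $|e_\omega|\le C$ on $G$.

It follows from (8) and (9) that
$$
\|f-Q_Af\|_{L_\infty(G)}\le C\varepsilon_A(s)\max_{\theta\in\Theta\cup\{0\},\ |w|=1}\|\chi e_{-w\theta}f\|_{\mathcal W^s}.\tag{10}
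$$
This proves (c).

Applying (4) to $D_0$ with center $0$, and to $D$ with center $\xi$, we get $\Lambda_A(\xi)\le C(1+|\xi|)^N\Lambda_A(0)$. Thus $\varepsilon_A(N)\le C\Lambda_A(0)$. For $\ell\ge N+d+1$, the $\mathcal W^N$-norms in (10) are at most $C\|f\|_{W_p^\ell}$. This proves (a).

For (b), the first term in (8) is estimated by (9) and Plancherel's theorem. To treat the second, split $J$ into a bounded number of measurable sets $J'$. We choose them so that $\theta(\xi)$ is constant on each $J'$, and each $J'$ lies in a fundamental domain of the lattice $A^{*-1}\mathbb Z^d$.

If the functions $b(\xi,\cdot)$ are $\mathbb Z^d$-periodic, then expansion in Fourier series and Plancherel's theorem give
$$
\Big\|\int_{J'}e_\xi\,b(\xi,A^{-1}\cdot)\,d\xi\Big\|_{L_2(\mathbb R^d)}^2=\int_{J'}\|b(\xi,\cdot)\|_{L_2(\mathbb T^d)}^2\,d\xi.
$$
For fixed $w$, take the bounded factor $e_{w\theta}$ out of the integral, and apply this identity to
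$$
b(\xi,\cdot)=\widehat g(\omega)\,r(A^*\omega)/D(A^*\omega).
$$
By (9), its right-hand side is at most $C\varepsilon_A(s)^2\|f\|_{W_2^s}^2$. Integration in $w$ completes the proof. $\Diamond$

**Corollary 11.** *Let $1\le p\le\infty$, and let $\ell$ be large enough.*

*(a) For $A=hI$, and for $A=M^{-j}$ with $M$ isotropic, the error in Theorem 10(a) is $\asymp\|A\|^\kappa$.*

*(b) For $A=M^{-j}$ with an arbitrary dilation matrix $M$, this error is $\asymp j^b\rho^j$, where $b\in\frac12\mathbb Z$ and $0<\rho\le1$ depend only on $S$ and $M$.*

**Proof.** In case (a), $A^*B$ is comparable to a ball, so $[F]_{A,0}\asymp\|A\|^{\operatorname{ord}F}$ for $F=D,D_0$.

In case (b), let $T$ be the Taylor polynomial of $F$ of degree $N-1$ at the origin. By (3), $[F]_{A,0}\asymp\max_B|T(M^{*-j}\cdot)|$. This is the norm of an orbit of an invertible linear operator on a finite-dimensional space. By the Jordan form, it is $\asymp j^a\lambda^j$ for some $a\in\mathbb Z_+$ and $\lambda>0$. Finally, $\rho\le1$ because $\Lambda_A\le1$. $\Diamond$

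### 5.3. The generalized Strang–Fix conditions

**Theorem 12.** *Let $S$ be a local space and $m\in\mathbb N$. The following are equivalent.*

1. *$E(f,S_h)_{L_p(G)}=O(h^m)$ for all $f\in C^\infty(\mathbb R^d)$, all $1\le p\le\infty$ and all $G$.*
2. *For some $G$ and all $\xi\in\mathbb R^d$, $\liminf_{h\to0}h^{1-m}E(e_\xi,S_h)_{L_1(G)}=0$.*
3. *$\operatorname{ord}D_0\ge\operatorname{ord}D+2m$.*
4. *There is a nonzero compactly supported $\psi\in S$ satisfying the Strang–Fix conditions of order $m+\operatorname{ord}\widehat\psi$.*

*In this case, $\psi$ can be taken to be a finite linear combination of shifts of $\Phi$. The order $m$ is attained by a quasi-projection operator with the single generator $\psi$.*

**Proof.** The implication $1\Rightarrow2$ is clear, and $3\Rightarrow1$ follows from Corollary 11.

$2\Rightarrow3$. Choose $\xi'\in B$ at which the lowest-order homogeneous term of $\tau D_0$ does not vanish. Apply (6) with $A=hI$, $\xi=0$ and large $L$. It gives $E(e_{\xi'},S_h)_{L_1(G)}\ge ch^\kappa$ for all small $h$. Hence $\kappa>m-1$, and so $\kappa\ge m$.

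$3\Rightarrow4$. Put $\nu=\operatorname{ord}D$, and choose trigonometric polynomials $p_i=c_i+O(|\zeta|^{\nu+m})$. Define $\psi$ by $\widehat\psi=\sum_ip_i\widehat\varphi_i$. By (1) and Lemma 7(b), in $L_2(\mathbb T^d)$ we have
$$
z_\psi(\zeta)=D(\zeta)-r(\zeta)+O(|\zeta|^{\nu+m})=D(\zeta)+O(|\zeta|^{\nu+m}).
$$
Taking Fourier coefficients, we see that $\operatorname{ord}\widehat\psi=\nu$ and that $\widehat\psi(\zeta+l)=O(|\zeta|^{\nu+m})$ for $l\ne0$.

$4\Rightarrow3$. Put $\nu=\operatorname{ord}\widehat\psi$. The Taylor coefficients of order less than $\nu+m$ of the $L_2$-valued entire function $z_\psi-\widehat\psi$ vanish. By (5), $D_0|\widehat\psi|^2\le C|\zeta|^{2(\nu+m)}D$ near the origin. Comparing orders gives condition 3.

For the last assertion, apply the implication $4\Rightarrow3$ and Corollary 11 to $S(\{\psi\})$. $\Diamond$

In particular, convergence for all smooth functions in one $L_p(G)$ already implies order at least one in every $L_p$.

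Ron [18] proved that smooth refinable functions provide approximation order in $L_2(\mathbb R^d)$, under side conditions which he removed for compactly supported generators when $d=1$. On bounded domains, no side conditions are needed in any dimension.

**Corollary 13.** *Let $M$ be a dilation matrix, and suppose that $u(M^{-1}\cdot)\in S$ for all $u\in S$. If $S$ contains a nonzero compactly supported $\psi\in W_2^s$, $s\ge0$, then for all $f\in C^\infty(\mathbb R^d)$ and $1\le p\le\infty$,*
$$
E(f,S_{M^{-j}})_{L_p(G)}=o(\|M^{-j}\|^s).
$$
*If $M$ is isotropic, then $\kappa\ge\lfloor s\rfloor+1$.*

**Proof.** Let $A=M^{-j}$ and $h=\|A\|$. Apply (5) to $u=\psi(A\cdot)$ at $\zeta=A^*\eta$, and integrate over $\eta\in B$. For large $j$, the balls $B+M^{*j}l$ are disjoint, so
$$
\int_BD_0(A^*\eta)|\widehat\psi(\eta)|^2\,d\eta\le[D]_{A,0}\int_{|\xi|\ge1/h-1}|\widehat\psi(\xi)|^2\,d\xi=[D]_{A,0}\,o(h^{2s}).
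$$
Since $\widehat\psi$ is a nonzero entire function, $T\mapsto\int_B|T||\widehat\psi|^2$ is a norm on polynomials of degree less than $N$. By (3), the left-hand side is therefore at least $c[D_0]_{A,0}$. Thus $\Lambda_A(0)=o(h^s)$, and it remains to apply Theorem 10 and Corollary 11. $\Diamond$

**Example 1.** Let $d=2$, let $\sigma\ge2$ be an integer, and put $\operatorname{sinc}x=\frac{\sin\pi x}{\pi x}$. Define a bounded compactly supported function $\varphi$ by
$$
\widehat\varphi(\zeta)=\zeta_1(\operatorname{sinc}\zeta_1\operatorname{sinc}\zeta_2)^\sigma+\sin^\sigma(2\pi\zeta_2)\operatorname{sinc}\tfrac{\zeta_1}2\operatorname{sinc}\tfrac{\zeta_2}2,
$$
and let $S=S(\{\varphi\})$.

The function $\varphi$ satisfies the Strang–Fix conditions of order $\sigma$, and the terms $l=(1,0)$ and $l=(2,0)$ show that $D_0\asymp|\zeta|^{2\sigma}$ near the origin. There $\widehat\varphi$ is real and vanishes simply on a smooth curve $\Gamma$ through the origin.

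Since $D_0=D>0$ on $\Gamma\setminus\{0\}$, Theorem B gives no positive order. Moreover, $r=D$ on $\Gamma$. By (5), every compactly supported element of $S$ has mean zero, so Theorem A applies to none of them.

Nevertheless, $\kappa=\sigma-1$. More precisely, for small $\rho=|h\xi|+h$,
$$
\Lambda_{hI}(\xi)\asymp\frac{\rho^\sigma}{\operatorname{dist}(h\xi,\Gamma)+h+\rho^\sigma}.
$$
Maximizing $(h/\rho)^s\min\{1,\rho^\sigma/h\}$ over $\rho\ge h$, we obtain from Theorem 10(b)
$$
\sup_{\|f\|_{W_2^s}\le1}E(f,S_h)_{L_2(G)}\asymp h^{(1-1/\sigma)\min\{s,\sigma\}},\qquad s\ge0.
$$
Thus the order on $W_2^s$ is strictly less than $s$ for every $s>0$, and the full order $\sigma-1$ requires exactly $\sigma$ derivatives.

### 5.4. The case of an individual function

Let $S=S(\Phi)$ and $m\in\mathbb Z_+$. Put $\mathcal D=(2\pi i)^{-1}\nabla$. Let $W\cong\mathbb C^q$ be the space of functions of $y\in[0,1)^d$ spanned by $V$ and the polynomials of degree at most $m$.

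Let $Z(\xi)$ be the matrix whose columns are the elements $\sum_ke_\xi(k)\varphi(\cdot-k)$ of $W$, $\varphi\in\Phi$. Its entries are trigonometric polynomials. Let
$$
T(\xi)=\sum_{j\le m}\frac{(2\pi i(y,\xi))^j}{j!},
$$
regarded as a $W$-valued polynomial in $\xi$. Suppose that $f$ and $C=(C_\varphi)$ are smooth, and let $u=\sum_{\varphi,k}C_\varphi(hk)\varphi(\cdot-k)$. Interpreting exponentials of $h\mathcal D$ as translations, we have in $W$
$$
u(k+\cdot)=(Z(h\mathcal D)C)(hk),\qquad\text{while}\qquad f(h(k+\cdot))=(T(h\mathcal D)f)(hk)+O(h^{m+1})\tag{11}
$$
uniformly on the cell.

Consider the Noetherian ring $\mathcal B=\mathbb C[\xi][[h]]$ and the module
$$
\mathcal N=\{Y\in\mathcal B^q:\ Y\,Z(h\xi)=0\}.
$$
For a row $Y\in\mathcal N$, write
$$
Y=\sum_jh^jY_j(\xi),\qquad Y\,T(h\xi)=\sum_jh^jP_{Y,j}(\xi).
$$
We need two systems of differential equations with constant coefficients:
$$
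P_{Y,j}(\mathcal D)f=0\qquad(Y\in\mathcal N,\ j<m),\tag{12}
$$
$$
Y_0(\mathcal D)w=P_{Y,m}(\mathcal D)f\qquad(Y\in\mathcal N).\tag{13}
$$
The unknown $w$ is $W$-valued, so it is a function of $(x,y)$. By the Hilbert basis theorem, each system is equivalent to a finite one.

**Theorem 14.** *Let $U$ be open and convex, let $f\in C^\infty(U)$, and let $G$ be convex with $\overline G\subset U$.*

*(a) If (12) fails at some point of $G$, then $\liminf_{h\to0}h^{1-m}E(f,S_h)_{L_1(G)}>0$.*

*(b) If (12) holds in $U$, then for every $1\le p\le\infty$,*
$$
\lim_{h\to0}h^{-m}E(f,S_h)_{L_p(G)}=\inf_w\|w\|_{L_p(G\times\mathbb T^d)}<\infty,
$$
*where $w$ ranges over the smooth solutions of (13) in convex neighborhoods of $\overline G$.*

**Proof.** *Step 1: annihilating functionals.* Let $\mathcal L$ be the ring of trigonometric polynomials, embedded in $\mathcal B$ by $\xi\mapsto h\xi$. We claim that $\mathcal B[1/h]$ is flat over $\mathcal L$.

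Put $\eta_j=(e^{2\pi ih\xi_j}-1)/h$, and let $\mathcal R$ be the ring $\mathbb C[h,\eta]$ with all $1+h\eta_j$ inverted. Then $\mathcal R[1/h]=\mathcal L[h,1/h]$ is free over $\mathcal L$. Since $\eta_j\equiv2\pi i\xi_j$ modulo $h$, the $h$-adic completion of $\mathcal R$ is $\mathcal B$. The claim now follows from (III).

Let the rows of a matrix $K$ generate the left kernel of $Z$ over $\mathcal L$. By flatness, each $Y\in\mathcal N$ satisfies $h^\nu Y=H(\xi,h)K(h\xi)$ for some $\nu$ and some row $H$ over $\mathcal B$. Let $H'$ be the truncation of $H$ modulo $h^{\nu+m+1}$. For $g\in C_c^\infty(G)$, define the row function
$$
g_h=h^{-\nu}H'(-\mathcal D,h)K(-h\mathcal D)g=\sum_{j\le m}h^jY_j(-\mathcal D)g+O(h^{m+1}).
$$
This expansion holds with all derivatives. For small $h$, the supports of $g_h$ lie in a fixed compact subset of $G$.

Since $KZ=0$, summation by parts gives $\sum_kg_h(hk)\,u(k+\cdot)=0$ for all $u\in S$. For $u\in S$, put
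$$
a_h(k)=(T(h\mathcal D)f)(hk)-u(k+\cdot)\in W.
$$
By the Poisson summation formula and integration by parts,
$$
h^d\sum_kg_h(hk)\,a_h(k)=\sum_{j\le m}h^j\int g\,P_{Y,j}(\mathcal D)f+O(h^{m+1}),\tag{14}
$$
where the remainder does not depend on $u$.

By (11) and the equivalence of norms on $W$, the left-hand side of (14) is at most $C\|f-u(\cdot/h)\|_{L_1(G)}+O(h^{m+1})$ in modulus. If (12) fails in $G$, we can choose $Y$ and $g$ so that a term with $j<m$ is nonzero. This proves (a).

*Step 2: solvability.* Apply (III) to the module $\mathcal B^qZ(h\xi)$. We obtain $\nu$ such that, for all $Y\in\mathcal B^q$ and $L\ge0$,
$$
YZ(h\xi)\equiv0\pmod{h^{\nu+L}}\quad\Longrightarrow\quad Y\in\mathcal N+h^L\mathcal B^q.\tag{15}
$$
Let $F=\sum_{j<L}h^jF_j$, where the $F_j$ are smooth $W$-valued functions on an open convex set. Suppose that $Y(\mathcal D,h)F\equiv0\pmod{h^L}$ for all $Y\in\mathcal N$. We claim that there are smooth $C_j$ satisfying the congruence of formal series
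$$
Z(h\mathcal D)\sum_{j<\nu+L}h^jC_j\equiv h^\nu F\pmod{h^{\nu+L}}.\tag{16}
$$

Equating the coefficients of $h^i$, $i<\nu+L$, turns (16) into a finite system with constant coefficients. Suppose that polynomial rows $R_i$ give a relation between its left-hand sides. Then $Y=\sum_iR_ih^{\nu+L-1-i}$ satisfies $YZ(h\xi)\equiv0\pmod{h^{\nu+L}}$. The same combination of the right-hand sides is the coefficient of $h^{L-1}$ in $Y(\mathcal D,h)F$. It vanishes by (15) and the assumption on $F$. The claim therefore follows from (II).

*Step 3: the upper bound in (b).* By (12), Step 2 applies on $U$ with $L=m$ and $F\equiv T(h\mathcal D)f$. With $C=h^{-\nu}\sum_jh^jC_j$, we get
$$
T(h\mathcal D)f-Z(h\mathcal D)C=h^mw^0+O(h^{m+1})
$$
for some smooth $w^0$. Applying any $Y\in\mathcal N$ to this formal identity shows that $w^0$ solves (13) in $U$. So the infimum in (b) is finite.

Now let $w$ be any smooth solution of (13) in a convex neighborhood of $\overline G$. Apply Step 2 with $L=m+1$ and $F=T(h\mathcal D)f-h^mw$. By (11) and Taylor's formula, we obtain $u\in S$ with
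$$
f(h(k+y))-u(k+y)=h^mw(hk,y)+O(h^{m+1})
$$
on all cells that meet $G$. Passing from Riemann sums to integrals (or to the supremum, if $p=\infty$) gives
$$
\limsup_{h\to0}h^{-m}E(f,S_h)_{L_p(G)}\le\|w\|_{L_p(G\times\mathbb T^d)}.
$$

*Step 4: the lower bound in (b).* Let $\beta=\liminf_{h\to0}h^{-m}E(f,S_h)_{L_p(G)}$, which is finite by Step 3. Take best approximants along a sequence of $h$ realizing $\beta$. Put $w_h=h^{-m}a_h(k)$ on each cell $h(k+\mathbb T^d)\subset G$, and $w_h=0$ elsewhere. By (11),
$$
\|w_h\|_{L_p(G\times\mathbb T^d)}\le\beta+o(1).
$$
A subsequence converges weak-$*$ to some $w$ of norm at most $\beta$; for $p=1$, this $w$ is a $W$-valued measure on $G$. Dividing (14) by $h^m$ and using (12), we see that $w$ solves (13) in $G$ in the sense of distributions.

It remains to regularize $w$. If $Y(\xi,h)\in\mathcal N$, then $Y(\lambda\xi,h/\lambda)\in\mathcal N$ for every $\lambda>0$. Hence the homogeneous system $Y_0(\mathcal D)v=0$, $Y\in\mathcal N$, is invariant under dilations as well as translations.

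Fix $x_0\in G$. For $\lambda<1$, let $J_\lambda v$ be the convolution of $v(x_0+\lambda(\cdot-x_0))$ with a nonnegative mollifier of radius $c(1-\lambda)$. For small $c$, the function
$$
w^0+J_\lambda(w-w^0)=J_\lambda w+(w^0-J_\lambda w^0)
$$
is a smooth solution of (13) in a convex neighborhood of $\overline G$. Its norm is at most $\lambda^{-d/p}\beta+o(1)$ as $\lambda\to1$. Thus the infimum in (b) does not exceed $\beta$. $\Diamond$

**Corollary 15.** *Let $S=S(\Phi)$ and $f\in C^\infty(\mathbb R^d)$. Exactly one of the following holds.*

1. *For all $p$ and $G$, the error $E(f,S_h)_{L_p(G)}$ tends to zero faster than every power of $h$.*
2. *There is an integer $m\ge\kappa$, the same for all $1\le p\le\infty$, such that $h^{-m}E(f,S_h)_{L_p(G)}$ has a finite positive limit for every sufficiently large ball $G$.*

**Proof.** If (12) holds for every $m$, then Theorem 14(b) gives the first alternative. Otherwise, let $m+1$ be the smallest index for which (12) fails. Apply Theorem 14(b) with the index $m$ and Theorem 14(a) with the index $m+1$. The inequality $m\ge\kappa$ follows from Corollary 11. $\Diamond$

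In particular, the system (12) with $m=\kappa+1$ describes the smooth functions that are approximated with error $o(h^\kappa)$ on all bounded sets.

**Remark 16.** For $p\ne2$, Theorem 10 gives the exact order on all Wiener classes and on Sobolev classes of high smoothness. It does not give the exact order on $W_p^s$ for small $s$, nor the order in $L_p(\mathbb R^d)$. Unlike the function $\widetilde\varphi$ in Theorem A, the functions $\widetilde\varphi_{i,A}$ are not dilates of fixed functions.
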